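\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\Iso{\operatorname{Iso}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\gr{\operatorname{gr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\bq{/\!\!/}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\iso{\mathfrak{iso}}
\newcommand\su{\mathfrak{su}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gq{\mathfrak{q}}
\newcommand\gu{\mathfrak{u}}
\renewcommand\theenumi{\roman{enumi}}

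\begin{document}

\title{On the isometry group of a biquotient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification}. Primary 53C20; Secondary 53C30, 14L30}

\thanks{{\it Key words and phrases}. Biquotient, normal homogeneous, isometry group,
invariant field, Bazaikin space}

\begin{abstract}
Biquotients of compact Lie groups are the inhomogeneous counterpart of
normal homogeneous spaces. We study the problem of finding their
connected isometry groups. We prove that every Killing field of
$G\bq U$ comes from a Killing field of $G$ which commutes with $U$,
whenever the nilpotent orbits of $U$ satisfy a dimension inequality.
This is the case for all torus biquotients, and for all biquotients of
simple groups in which each simple factor of $U$ acts from both sides.
For an arbitrary biquotient we reduce the problem to the semisimple
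part of $U$. As an application we obtain the isometry algebra of every
Bazaikin space.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Biquotients are a main source of inhomogeneous manifolds of
non-negative curvature. Let $G$ be a compact connected Lie group with
a bi-invariant metric, so that $\Iso_0(G) = (G\times G)/\Delta Z(G)$.
By a \emph{biquotient} we mean the quotient $G\bq U$ by a closed
connected subgroup $U \subset \Iso_0(G)$ which acts freely, endowed
with the submersion metric. If $U$ acts from one side only, this is a
normal homogeneous space.

Other examples are the exotic sphere of Gromoll and Meyer \cite{GM}
(1974), and the positively curved spaces of Eschenburg \cite{E} (1982)
and Bazaikin \cite{B} (1996). The metrics of the last two families are
Cheeger deformations, and they fit our definition after enlarging $G$.

Write $\iso(M)$ for the Lie algebra of Killing fields of $M$, and
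$\gc(\gu)$ for the centralizer of $\gu$ in $\iso(G)$. The elements of
$\gc(\gu)$ are the $U$-invariant Killing fields, and they descend to
$G\bq U$. The problem is to decide whether $G \bq U$ has any other
Killing field. As far as we know, for inhomogeneous biquotients the
answer was known only for particular families. Grove, Shankar and
Ziller \cite{GSZ} began a systematic study of the Eschenburg and
Bazaikin spaces, and found the connected isometry group of the
positively curved Eschenburg spaces. We prove the following general
result.

\begin{teo}\label{main}
Let $B = G\bq U$ be a biquotient.
\begin{enumerate}
\item Let $H$ be a closed connected normal subgroup of $U$ such that
$Q = U/H$ is a torus, and let $M = G\bq H$. Then every Killing field of
$B$ lifts to a $Q$-invariant Killing field of $M$, and
$$\iso(B) = \iso(M)^Q/\gq.$$
\item Assume that every non-zero nilpotent $e \in \gu_\CC$ satisfies
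\begin{equation}\label{ineq}
\dim\,(G_\CC \times G_\CC)\cdot e > 2 \dim U_\CC \cdot e.
\end{equation}
Then every Killing field of $B$ lifts to a $U$-invariant Killing field
of $G$, and
\begin{equation}\label{formula}
\iso(B) = \gc(\gu)/(\gc(\gu)\cap\gu).
\end{equation}
\end{enumerate}
\end{teo}

Nilpotent elements are understood to lie in $[\gu,\gu]_\CC$. So
\eqref{formula} holds for every $G$ when $U$ is a torus. In general,
part (i) reduces the problem to the semisimple part $U'$ of $U$. If
$U'$ acts from one side, one can then use the theorem of Reggiani,
which rests on his work with Olmos.

\begin{teo}[\cite{OR, R}]\label{homogeneous}
Let $M = G/H$ be a compact, locally irreducible, normal homogeneous
space, not isometric to a sphere or a real projective space, on which
$G$ acts almost effectively. Then $\iso(M)$ is the direct sum of
$[\gg,\gg]$ and the Lie algebra of $G$-invariant fields.
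\end{teo}

For simple groups we obtain the following statement.

\begin{cor}\label{simple}
Let $G\bq U$ be a biquotient of a simple group. Formula \eqref{formula}
holds in each of the following cases.
\begin{enumerate}
\item $U'$ acts from one side only, and $G\bq U'$ does not have constant
curvature.
\item No simple factor of $U$ acts from one side only.
\item $U$ has fewer than $h^\vee - 1$ roots, where $h^\vee$ is the dual
Coxeter number of $G$.
\end{enumerate}
\end{cor}

\begin{cor}\label{torus}
Let $M$ be a compact, simply connected, irreducible normal homogeneous
space, and let $T \subset \Iso(M)$ be a torus which acts freely. Then
$\iso(M/T) = \iso(M)^T/\mathfrak t$.
\end{cor}

Some hypothesis is needed for \eqref{formula} (see Remark
\ref{sharp}). We do not settle the case in which $U'$ is not one-sided
and \eqref{ineq} fails, except when the isometry group of an
intermediate quotient $M$ can be found directly. This can be done for
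the Bazaikin spaces, the remaining family in the program of \cite{GSZ}.

\begin{teo}\label{bazaikin}
Let $B_q$, $q = (q_1, \dots, q_5)$, be a Bazaikin space with any of its
usual metrics (see Section \ref{application}), positively curved or
not. Let $n_1, \dots, n_k$ be the multiplicities of the distinct
entries of $q$. Then
$$\iso(B_q) \simeq \mathfrak s(\gu(n_1) \oplus \dots \oplus \gu(n_k)).$$
\end{teo}

As in \cite{R}, the missing isometries are to
be sought among the fields that commute with the acting group, and
invariance together with compactness makes these fields Killing. A
biquotient has no canonical connection, and we use the decomposition of
its functions by highest weights instead. The closest earlier lifting
result is due to Mendes \cite{M}, who treated orbit spaces of
orthogonal representations. We also borrow from Alexandrino and
Radeschi \cite{AR} the idea of recovering the mean curvature of the
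fibers from their focal points, from Popov \cite{P} the contraction of
a reductive group action, and from Schwarz \cite{S} the use of a
codimension two condition to lift derivations.

\section{Preliminaries}\label{preliminaries}

Let $B = G\bq U$ be a biquotient. As in \cite{R}, nothing is gained by
passing from the centralizer of $\gu$ to its normalizer. Indeed, the
normalizer is a compact Lie algebra, so it contains an ideal
complementary to $\gu$, and this ideal lies in $\gc(\gu)$.

Let $R = \CC[G_\CC]$ be the algebra of representative functions of $G$.
We have $R = \bigoplus R_\lambda$, where $\lambda$ runs over the
dominant weights and $R_\lambda$ is the space of matrix coefficients of
the irreducible module $V_\lambda$. The sum is orthogonal in $L^2(G)$
and invariant under $\Iso_0(G)$. The Laplacian has eigenvalue
$c(\lambda) = \langle \lambda, \lambda + 2\rho\rangle$ on $R_\lambda$.
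Complex conjugation maps $R_\lambda$ onto $R_{\lambda^*}$, where
$\lambda^* = -w_0\lambda$.

Fix a real linear form which is injective on the weight lattice and
positive on the positive roots, and order the weights by its values.
Let $Z$ be the identity component of the center of $G$. A non-zero
dominant weight which is trivial on $Z$ is positive, and only finitely
many such weights lie below a given bound.

The product $R_\lambda R_\mu$ is contained in the sum of the
$R_{\lambda + \nu}$, with $\nu$ a weight of $V_\mu$. For $f \in
R_\lambda$ and $g \in R_\mu$, let $f * g$ be the top component of $fg$,
that is, its component in $R_{\lambda+\mu}$. We write $\gr R$ for $R$
with the product $*$. We use the following standard facts \cite{P, VP}.
The algebra $\gr R$ is a finitely generated normal domain, and
$R_\lambda * R_\mu = R_{\lambda + \mu}$. The group $G_\CC \times G_\CC$
has an open orbit $\Omega$ in $\Spec \gr R$, whose complement has
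codimension at least two. A stabilizer of this orbit is
$$S = \{(tn, tn') : t \in T_\CC,\ n \in N,\ n' \in N^-\},$$
where $T_\CC N$ and $T_\CC N^-$ are opposite Borel subgroups of $G_\CC$.

\begin{lema}\label{free}
The stabilizers of $U_\CC$ on $\Omega$ are unipotent, and $G_\CC \to
\Spec R^U$ is a principal $U_\CC$-bundle.
\end{lema}

\begin{proof}
Let $u \in U_\CC$ have finite order and fix a point of $G_\CC$ or of
$\Omega$. After a conjugation we may assume that $u \in U$, so it is
represented by some $(a,b) \in G \times G$. In both cases $a$ and $b$
are conjugate in $G_\CC$; for $\Omega$ this holds because a semisimple
element of $tN$ or $tN^-$ is conjugate to $t$. Hence they are conjugate
in $G$. So $u$ fixes a point of $G$, and $u = 1$.

Thus the stabilizers on $G_\CC$ and on $\Omega$ have no torsion, and so
they are unipotent. The stabilizer of a closed orbit in $G_\CC$ is also
reductive, hence trivial. Luna's slice theorem \cite{L} now gives the
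second assertion.
\end{proof}

Put $A = R^U$ and $A_\lambda = R_\lambda^U$. Then $A$ is dense in
$C^\infty(B,\CC)$, and $\gr A = (\gr R)^U$ is a finitely generated
normal domain.

\begin{lema}\label{dimension}
The variety $\Spec \gr A$ has dimension $\dim B$.
\end{lema}

\begin{proof}
Let $d(\lambda) = \langle \lambda, 2\rho^\vee \rangle$ and $\mathcal R =
\bigoplus_{k \ge d(\lambda)} R_\lambda t^k \subset R[t]$. This domain is
generated by $t$ and the spaces $R_\lambda t^{d(\lambda)}$, for
$\lambda$ in a finite set of generators of the dominant weights. So
$\mathcal R^U$ is a finitely generated domain. We have $\mathcal
R^U/(t) = \gr A$ and $\mathcal R^U[t^{-1}] = A[t,t^{-1}]$. By the
principal ideal theorem, $\gr A$ and $A$ have the same dimension. It is
$\dim B$, by Lemma \ref{free}.
\end{proof}

Let $Y \ne 0$ be a derivation of $A$. For a weight $\nu$, let $Y_\nu$
be the part of $Y$ which maps each $A_\lambda$ into $A_{\lambda+\nu}$.
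We call $\nu$ a \emph{shift} of $Y$ if $Y_\nu \ne 0$. By Lemma
\ref{free}, $Y$ extends to a derivation $\sum f_a \xi_a$ of $R$, with
$f_a \in R$ and $\xi_a$ left invariant. So $Y$ has finitely many
shifts, and it is a smooth complex vector field on $B$. We shall use
two observations.
\begin{enumerate}
\item[(S1)] If $\nu$ is the largest shift of $Y$, then $Y_\nu$ is a
derivation of $\gr A$. To see this, compare the components of weight
$\lambda + \mu + \nu$ in the Leibniz rule for $f \in A_\lambda$, $g \in
A_\mu$.
\item[(S2)] If $Y$ is real and $\int_G Yf = 0$ for all $f \in A$, then
$Y$ is skew-adjoint. So its set of shifts is invariant under $\nu
\mapsto -\nu$.
\end{enumerate}

\section{Killing fields and highest weights}\label{weights}

In this section we characterize the Killing fields of a biquotient
algebraically. Let $V(b)$ be the volume of the $U$-orbit over $b \in B$.

\begin{lema}\label{volume}
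Every isometry $\psi$ of $B$ preserves $V$.
\end{lema}

\begin{proof}
Let $\gamma$ be a horizontal lift of a geodesic $\bar\gamma$ of $B$.
Let $F$ be the orbit through $\gamma(0)$, and $\Sigma$ its shape
operator in the direction $\gamma'(0)$. Consider the space $\mathcal L$
of Jacobi fields along $\gamma$ with
$$J(0) \in TF, \qquad J'(0) + \Sigma J(0) \perp TF.$$
A basis of $\mathcal L$ is given by the Killing fields of a fixed basis
of $\gu$, together with fields $J_i$ such that $J_i(0) = 0$ and the
$J_i'(0)$ form an orthonormal basis of the horizontal space. Let
$\theta(t)$ be the determinant of this basis in a parallel orthonormal
frame. The Killing fields span the vertical space at every $\gamma(t)$.
The $J_i$ come from variations by horizontal geodesics, so they project
to Jacobi fields of $B$. Hence, up to a non-zero constant,
\begin{equation}\label{theta}
\theta(t) = V(\bar\gamma(t))\,\theta_B(t),
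\end{equation}
where $\theta_B$ is the determinant of the projected fields. Up to
sign, $\theta_B$ is the same for $\bar\gamma$ and for $\psi\bar\gamma$.

Since $G$ is a symmetric space of non-negative curvature, the Jacobi
operator is a constant matrix $\mathsf R \ge 0$ in the parallel frame.
So $\theta$ extends to an entire function of exponential type. We claim
that its zeros are real. If $\theta(t) = 0$ and $t \ne 0$, there is a
non-zero $J \in \mathcal L \otimes \CC$ with $J(t) = 0$. Then $E(s) =
J(st)$ satisfies $E'' + t^2 \mathsf R E = 0$ and $E(1) = 0$. Take the
Hermitian product with $E$ and integrate by parts. This gives
$$t^2 \int_0^1 \langle \mathsf R E, E\rangle
+ t\,\langle \Sigma J(0), J(0)\rangle - \int_0^1 |E'|^2 = 0.$$
The coefficients are real, the first integral is non-negative and the
last one is positive. Hence $t$ is real.

Let $\tilde\theta$ be the corresponding function for $\psi\bar\gamma$.
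By the claim and \eqref{theta}, $\theta$ and $\tilde\theta$ have the
same zeros, with the same multiplicities. By Hadamard's theorem,
$\theta/\tilde\theta = e^{\alpha + \beta t}$. On the real line this
quotient is a constant multiple of
$V(\bar\gamma(t))/V(\psi\bar\gamma(t))$, which is positive and bounded.
So $\beta = 0$. Thus $V/(V \circ \psi)$ is constant along every
geodesic, and hence constant. The constant is $1$, since $V$ and $V
\circ \psi$ have the same maximum.
\end{proof}

\begin{teo}\label{killing}
A vector field $X$ on $B$ is a Killing field if and only if
$X(A_\lambda) \subset A_\lambda$ for all $\lambda$.
\end{teo}

\begin{proof}
The Laplacian of $G$ induces on $B$ the operator $Lf = -V^{-1}
\operatorname{div}(V \nabla f)$. Its eigenspaces are finite sums of
spaces $A_\lambda$. If $X$ preserves each $A_\lambda$, then it commutes
with $L$. So it preserves the symbol of $L$, that is, it is Killing.

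Conversely, let $X \ne 0$ be Killing. By Lemma \ref{volume}, $X$
commutes with $L$ and preserves the image of the Haar measure. So it is
a derivation of $A$ to which (S2) applies. Let $\nu$ be its largest
shift, and choose $f \in A_\lambda$ with $X_\nu f \ne 0$. Let $g \in
A_\mu$ be non-zero. Taking powers in the domain $\gr A$, we get from
(S1) that
$$X_\nu(g^k * f) = g^{k-1} * (k\, X_\nu g * f + g * X_\nu f).$$
This vanishes for at most one $k \ge 1$. Since $X$ commutes with $L$,
we have $c(k\mu + \lambda + \nu) = c(k\mu + \lambda)$ for all other
$k$. Hence $\langle \mu, \nu \rangle = 0$. Taking $\mu = \lambda$ and
$\mu = \lambda + \nu$, we obtain $\nu = 0$. By (S2), $0$ is the only
shift.
\end{proof}

\section{The invariant fields and the isometry group}\label{lifting}

Let $H$ be a closed connected normal subgroup of $U$. Then $Q = U/H$
acts freely on the biquotient $M = G\bq H$, and $B = M/Q$. Put $C =
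R^H$ and $M_0 = \Spec \gr C$. A basis $u_1, \dots, u_r$ of $\gq$ acts
by derivations on $C$ and on $\gr C$, preserving each $C_\lambda$. Let
$\mathcal D \subset M_0$ be the closed set of points whose stabilizer
in $Q_\CC$ has positive dimension.

Our plan is to lift a Killing field to an arbitrary invariant field,
and then to remove its positive shifts by subtracting vertical fields.
Invariance will rule out the negative shifts.

\begin{lema}\label{division}
Assume that $\mathcal D$ has codimension at least two. Let $D$ be a
non-zero derivation of $\gr C$, homogeneous of degree $\nu$, which
vanishes on $\gr A$. Then $D = \sum f_b * u_b$, with $f_b \in C_\nu$.
In particular, $\nu$ is dominant.
\end{lema}

\begin{proof}
By Lemma \ref{dimension}, applied to $M$ and $B$, the differential of
the dominant map $M_0 \to \Spec \gr A$ has an $r$-dimensional kernel at
a generic point. This kernel contains $D$, and the $u_b$ form a basis
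of it. So $D$ is a combination of the $u_b$ with rational coefficients.
The coefficients are regular at the smooth points outside $\mathcal D$,
where the $u_b$ are independent. Since $M_0$ is normal, they are
regular everywhere. Now take their components of degree $\nu$.
\end{proof}

\begin{prop}\label{lift}
If $\mathcal D$ has codimension at least two, then the projection
$\iso(M)^Q \to \iso(B)$ is onto, and its kernel is the center of $\gq$.
\end{prop}

\begin{proof}
Let $X \ne 0$ be a Killing field of $B$. By Theorem \ref{killing}, $X$
preserves each $A_\lambda$. So it commutes with $Z$, which acts on
$A_\lambda$ by scalars. Call a derivation of $C$ a \emph{lift} if it
extends $X$ and commutes with $Q$ and $Z$. By Lemma \ref{free}, $\Spec
C \to \Spec A$ is a smooth morphism of smooth affine varieties. So $X$
extends to $C$, and averaging over $Q \times Z$ gives a lift. The
shifts of a lift are trivial on $Z$, and $0$ is one of them.

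Let $Y$ be a lift with largest shift $\nu > 0$. By (S1), $Y_\nu$ is a
derivation of $\gr C$. It vanishes on $\gr A$, because $Y(A_\lambda)
\subset A_\lambda$. By Lemma \ref{division}, $\nu$ is dominant and
$Y_\nu = \sum f_b * u_b$, with $f_b \in C_\nu$. The derivation
$$Y - \sum f_b u_b$$
of $C$ extends $X$, commutes with $Z$, and has all its shifts smaller
than $\nu$. The same is true for its average over $Q$, which is a lift.
Only finitely many dominant weights trivial on $Z$ lie below $\nu$. So
after finitely many steps we reach a lift $Y$ with no positive shift.

The complex conjugate $\bar Y$ is also a lift, and its shifts are the
$\nu^*$, with $\nu$ a shift of $Y$. Consider the real lift $W = (Y +
\bar Y)/2$. If its largest shift $\nu$ were positive, it would be
dominant, as we have just seen. Then $\nu$ and $\nu^*$ would both be
positive, and one of them is a shift of $Y$. So $W$ has no positive
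shift.

For $f \in C$, let $f^Q \in A$ be its average over $Q$. Since $W$ is
$Q$-invariant and $X$ preserves the image of the Haar measure,
$$\int_G Wf = \int_G W(f^Q) = \int_G X(f^Q) = 0.$$
By (S2), $W$ has no negative shift either. By Theorem \ref{killing},
applied to $M$, it is a Killing field. This proves surjectivity.

Finally, let $W \ne 0$ be in the kernel. Its only shift is $0$, so it
is a derivation of $\gr C$ of degree $0$ which vanishes on $\gr A$.
Since $C_0$ consists of the constants, Lemma \ref{division} gives $W
\in \gq$. Being $Q$-invariant, $W$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases we check the hypothesis of Proposition \ref{lift}.

(i) A torus has finitely many stabilizers on an affine variety. So
$\mathcal D$ is a finite union of fixed sets of one-dimensional subtori
$Q_1 \subset Q_\CC$. Suppose that one of these sets has codimension at
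most one. Since $M_0$ is normal, such a component contains a smooth
point $z$ of $M_0$. Let $I \subset \gr C$ be the ideal of $z$. The
torus $Q_1$ fixes a hyperplane of $T_z M_0$, so its weights on the
spaces $I^k/I^{k+1}$ are either all non-negative or all non-positive.
As $\bigcap I^k = 0$, the same holds for its weights on $\gr C$, which
are its weights on $C$. But $Q_1$ acts non-trivially on $C$, and
complex conjugation changes the sign of the weights. This is a
contradiction.

(ii) Take $H$ trivial. It is enough to bound the codimension of
$\mathcal D \cap \Omega$. The orbit $\Omega$ is an equivariant bundle
over the variety $\mathcal B$ of Borel subalgebras of $\gg_\CC \oplus
\gg_\CC$. By Lemma \ref{free}, a point of $\mathcal D \cap \Omega$ lies
over a Borel subalgebra which contains a non-zero nilpotent element of
$\gu_\CC$. These elements form finitely many $U_\CC$-orbits. For such
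an orbit $\mathcal O = U_\CC \cdot e$, put
$$\mathcal I = \{(x, \mathfrak b) \in \mathcal O \times \mathcal B :
x \in \mathfrak b\}.$$
By the dimension formula for Springer fibers \cite[Section 3.3]{CG},
the Borel subalgebras containing $e$ form a subvariety of codimension
$\frac12 \dim\,(G_\CC \times G_\CC) \cdot e$ in $\mathcal B$. Since
$\mathcal O$ is invariant under non-zero scalars, the non-empty fibers
of $\mathcal I \to \mathcal B$ have positive dimension at each of their
points. So the image of $\mathcal I$ has codimension at least
$$\tfrac12 \dim\,(G_\CC \times G_\CC) \cdot e - \dim \mathcal O + 1.$$
By \eqref{ineq}, this integer is at least two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
(i) We may assume that $U'$ acts from the right. The normal homogeneous
space $M = G/U'$ is locally irreducible, since $G$ is simple
\cite[Chapter X, \S 5]{KN}. By Theorem \ref{homogeneous}, $\iso(M)$ is
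the centralizer of $\gu'$ in $\gg \oplus \gg$. Now apply Theorem
\ref{main}\,(i) with $H = U'$.

(ii) Both projections of $\gu' \subset \gg \oplus \gg$ are injective.
Let $\gu_1, \gu_2 \subset \gg$ be their images. For a non-zero
nilpotent $e = (e_1, e_2)$ we have
$$\dim G_\CC \cdot e_i = \dim U_\CC \cdot e
+ \dim\,[e_i, (\gu_i^\perp)_\CC], \qquad i = 1, 2.$$
If \eqref{ineq} fails, both brackets vanish. The elements of
$(\gu_i)_\CC$ which commute with $\gu_i^\perp$ form an ideal of
$\gg_\CC$, so $\gu_1 = \gu_2 = \gg$. Then $\gu'$ is the graph of an
automorphism of $\gg$. An automorphism of a compact simple Lie algebra
has a non-zero fixed vector, and this gives an element of $\gu$ which
vanishes at the identity of $G$. That is impossible, as $U$ acts
freely.

(iii) The dimension of $U_\CC \cdot e$ is at most the number of roots
of $U$. A non-zero nilpotent orbit of $G_\CC$ has dimension at least
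$2h^\vee - 2$ \cite{W}. So \eqref{ineq} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Write $M = G/H$ with $G$ effective, using the orthogonal group if $M$
is a round sphere. Then $H$ is connected. By Theorem \ref{homogeneous},
$\Iso_0(M)$ is the quotient by $H$ of the image of $G \times N(H)_0$ in
$\Iso_0(G)$. The preimage $U$ of $T$ is connected and acts freely on
$G$, and $G \bq U = M/T$. So Theorem \ref{main}\,(i) applies.
\end{proof}

\begin{nota}\label{sharp}
The curvature hypothesis in Corollary \ref{simple}\,(i) cannot be
dropped. The circle in $\operatorname{Spin}(7)$ with centralizer
$\mathfrak{so}(2) \oplus \mathfrak{so}(5)$ acts on the round sphere
$\operatorname{Spin}(7)/G_2$ by the Hopf action. The quotient is $\CC
P^3$, while the right side of \eqref{formula} is $\mathfrak{so}(5)$.
Theorem \ref{main}\,(i) still applies, and gives $\gu(4)/\RR \simeq
\su(4)$.
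\end{nota}

\section{Application to Bazaikin spaces}\label{application}

We recall the construction \cite{B, FZ}. Let $q_1, \dots, q_5$ be odd
integers such that $\gcd(q_i + q_j, q_k + q_l) = 2$ for all distinct
$i, j, k, l$, and let $\sigma = \sum q_i$. The group $\Sp(2) \times
S^1$ acts on $\SU(5)$ by
$$(a, z) \cdot g = \diag(z^{q_1}, \dots, z^{q_5})\; g\;
\diag(a, z^\sigma)^{-1}.$$
The action is free modulo its kernel, and the quotient is $B_q$. Let $K
= \mathrm S(\mathrm U(4) \times \mathrm U(1))$ and let $b$ be a
bi-invariant metric on $\SU(5)$. The usual metrics of $B_q$ are induced
by the left invariant metrics
$$b_t = t\, b|_\gk + b|_{\gk^\perp}, \qquad 0 < t < 1.$$

\begin{lema}\label{total}
Let $M = \SU(5)/\Sp(2)$, with the metric induced by $b_t$. Then
$\iso(M) = \su(5) \oplus \RR$, where $\RR$ is the center of $\gk$
acting from the right.
\end{lema}

\begin{proof}
The isotropy module is the sum of three inequivalent irreducible
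modules: the center $\gm_0$ of $\gk$, the complement $\gm_1$ of
$\mathfrak{sp}(2)$ in $\su(4)$, and $\gm_2 = \gk^\perp$. Their
dimensions are $1$, $5$ and $8$. The $\SU(5)$-invariant fields
correspond to $\gm_0$, and they are Killing. Since $\gm_2$ generates
$\su(5)$, an invariant foliation with more than one leaf has leaves of
dimension at most $6$.

We use the complementary ideal argument of \cite{R}. Let $\ga$ be a
simple ideal of the compact algebra $\iso(M)$ to which $\su(5)$
projects non-trivially. The orbits of $\ga$ form an invariant
foliation. They have dimension at least $8$, since $\ga$ contains a
copy of $\su(5)$, whose proper subalgebras have codimension at least
$8$. So $\ga$ is transitive. The complementary ideal commutes with
$\ga$, so its dimension is at most $\dim M = 14$. Hence $\su(5)$
projects trivially to it. Thus $\su(5) \subset \ga$, and the
complementary ideal consists of $\SU(5)$-invariant fields.

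It remains to show that $\ga = \su(5)$. Otherwise $\ga = \su(5) +
\ga_p$ is a sum of two proper subalgebras, where $\ga_p$ is the
isotropy algebra. In Onishchik's classification of such decompositions
of compact simple Lie algebras \cite{O}, the only ones with a summand
$\su(5)$ are
$$\su(6) = \su(5) + \mathfrak{sp}(3), \qquad
\mathfrak{so}(10) = \su(5) + \mathfrak{so}(9).$$
Since $\dim M = 14$, $M$ would be the symmetric space $\SU(6)/\Sp(3)$.
The involution of $\su(6)$ which fixes $\mathfrak{sp}(3)$ acts on
$\gm_1$ as $-1$, and maps $\gm_2$ to a subspace orthogonal to $\gm_2$.
So, up to scale, the symmetric metric is $b$ on $\gm_1$ and $b/2$ on
$\gm_2$. This forces $t = 2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bazaikin}]
Give $G = \SU(5) \times K$ the bi-invariant metric $b \oplus
\frac{t}{1-t}\, b|_\gk$. The map $(g,k) \mapsto gk$ is a Riemannian
submersion onto $(\SU(5), b_t)$. Its fibers are the orbits of the free
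action $l \cdot (g,k) = (gl^{-1}, lk)$ of $K$. Writing $z = w^5$, the
action of $\Sp(2) \times S^1$ lifts to
$$(a,w) \cdot (g,k) = \bigl(\diag(w^{5q_i - \sigma})\, g,\
k \diag(w^{-\sigma} a, w^{4\sigma})^{-1}\bigr).$$
Let $U$ and $H$ be the images of $K \times \Sp(2) \times S^1$ and $K
\times \Sp(2)$ in $\Iso_0(G)$. An element of $U$ with a fixed point
acts trivially on $\SU(5)$. So it has the form $(g,k) \mapsto
(cgl^{-1}, lkc^{-1})$ with $c$ central in $\SU(5)$, and the fixed point
forces $l = c$. Hence $U$ acts freely. We have $B_q = G\bq U$ and $M = G
\bq H$, and $Q = U/H$ is a circle.

By Lemma \ref{total},
$$\iso(M)^Q = \mathfrak s(\gu(n_1) \oplus \dots \oplus \gu(n_k))
\oplus \RR.$$
The generator of $Q$ has a non-zero component in $\RR$, because
$\sigma$ is odd. The result follows from Theorem \ref{main}\,(i).
\end{proof}

\end{document}
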